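# Certifying Rotons in a Dipolar Condensate: A Necessary and Sufficient Signature in the Atom-Number Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that atom-number fluctuations can decide whether a flattened condensate has a roton minimum, with no knowledge of the temperature, the interactions or the detector gain. The established signature, a super-Poissonian peak as the cell size is varied, cannot do this: we prove that it also occurs in dipolar gases whose dispersion is strictly increasing. We replace it with an inequality between cells of different sizes. Without a roton, the variance per unit perimeter of a cylindrical cell never falls below $c\approx0.765$ times its value at any smaller diameter, and this constant is optimal. A larger fall gives a lower bound on the maxon-to-roton energy ratio. The inequality has an exact many-body form in any three-dimensional trap. We also prove that the local density theory becomes exact at the center of a wide quasi-two-dimensional cloud. Finally, we show that concentric washers with alternating weights detect every roton, however shallow.

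## Introduction

The dipole-dipole interaction in a tightly confined condensate can bend the dispersion relation into a maximum (the maxon) followed by a minimum (the roton) [1]. Rotons have now been seen through unstable dynamics [2], Bragg spectroscopy [3] and *in situ* density fluctuations [4,5]. Most recently, the roton energy of a box-trapped gas was extracted from the peak of the static structure factor, using a fitted temperature [6].

Klawunn *et al.* [7] predicted that the atom-number variance $\delta N^2$ in a finite cell is enhanced when the cell matches the roton wavelength. Bisset and Blakie [8] computed this effect for a trapped gas. They proposed the super-Poissonian peak of $F=\delta N^2/N$ versus cell diameter as a roton fingerprint, and checked a local density approximation (LDA) numerically. Later work treated weighted washers [9], tilted dipoles and large cells [10], and elongated clouds [11]. These studies calculate the fluctuations produced by a given spectrum.

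Here we solve the converse problem: which cell fluctuations *require* a roton? Our starting point is the sum-rule relation between the structure factor and the mean excitation frequency, due to Feynman [12] and, classically, to de Gennes [13]. Related sum rules have been used to bound dipolar excitation energies [14,15]. We combine this relation with a scale invariance special to two-dimensional images. This gives an optimal test for every radial cell shape, and a family of cells for which the test is necessary and sufficient.

## Formalism

We set $\hbar=m=k_B=1$ and $\beta=1/T$. The atoms are in thermal equilibrium in an arbitrary three-dimensional trap, and interact through a potential that depends only on their positions. Imaging along $z$ measures the column density $\hat n(\boldsymbol\rho)$, with mean $n(\boldsymbol\rho)$.

A cell of size $L$ is a real, radial, square-integrable weight $w(\rho/L)$. We write $\delta N^2[w]$ for the variance of $\int w\,\hat n\,d^2\rho$. For a cylinder of diameter $D$, $w$ is the indicator of the unit disk and $L=D/2$.

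In an inhomogeneous cloud we select a region with a fixed smooth real window $\varphi$, and sum the variance over cell positions $\mathbf a$:

$$
V(L)=\frac1{N_\varphi}\int d^2a\;\delta N^2\!\left[\varphi(\boldsymbol\rho)\,w\!\left(\frac{|\boldsymbol\rho-\mathbf a|}{L}\right)\right],\qquad N_\varphi=\int\varphi^2n\,d^2\rho. \tag{1}
$$

The choice $\varphi=1$ selects the whole cloud. For a uniform gas it gives $V=\delta N^2/n$ for a single cell. Single cells in a trap are treated in Result 4.

Let $\hat A_{\mathbf k}=\int\varphi\,e^{-i\mathbf k\cdot\boldsymbol\rho}(\hat n-n)\,d^2\rho$, and let $S(k)=\langle\hat A_{\mathbf k}^\dagger\hat A_{\mathbf k}\rangle/N_\varphi$, averaged over the direction of $\mathbf k$. We take $S$ to be bounded, continuous and positive for $k>0$, as it is for a finite cloud or a stable uniform Bogoliubov gas. Parseval's theorem and the substitution $q=kL$ give

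$$
V(L)=\frac1{4\pi}\int_0^\infty dq\;q^3|\tilde w(q)|^2\,G(q/L),\qquad G(k)\equiv\frac{2S(k)}{k^2}, \tag{2}
$$

where $\tilde w$ is the Fourier transform of $w$. The cell size appears only in the argument of $G$. This is the scale invariance we use.

To interpret $G$, let $|a\rangle$ be the many-body eigenstates, with energies $\mathcal E_a$ and Gibbs probabilities $p_a$. Define the increasing function $\theta(\epsilon)=\epsilon\tanh(\beta\epsilon/2)$. Since $(p_a-p_b)(\mathcal E_b-\mathcal E_a)=(p_a+p_b)\,\theta(|\mathcal E_b-\mathcal E_a|)$, the $f$-sum rule reads

$$
\sum_{a,b}(p_a+p_b)\,|\langle b|\hat A_{\mathbf k}|a\rangle|^2\,\theta(|\mathcal E_b-\mathcal E_a|)
=\langle[\hat A_{\mathbf k}^\dagger,[\hat H,\hat A_{\mathbf k}]]\rangle=N_\varphi(k^2+\kappa^2),
$$

with $\kappa^2=\int n|\nabla\varphi|^2/N_\varphi$. Because $\hat A_{\mathbf k}$ commutes with its adjoint, the same sum without $\theta$ equals $2N_\varphi S$ after direction averaging. Hence

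$$
G(k)=\frac{1+\kappa^2/k^2}{E(k)}, \tag{3}
$$

where $E(k)$ is the mean of $\theta$ over the frequency spectrum of the density fluctuations at wave number $k$. We define the *roton contrast*

$$
\Lambda=\sup_{k_1\le k_2}\frac{E(k_1)}{E(k_2)}\;\ge1. \tag{4}
$$

Thus $\Lambda>1$ means that some shorter density wave oscillates more slowly, on average, than a longer one.

For a uniform quasi-two-dimensional (quasi-2D) Bogoliubov gas with dispersion $\epsilon(k)$,

$$
S(k)=\frac{k^2}{2\epsilon}\coth\frac{\beta\epsilon}{2},\qquad E(k)=\theta(\epsilon(k)). \tag{5}
$$

Let $r=\sup_{k_1\le k_2}\epsilon(k_1)/\epsilon(k_2)$. This is the maxon-to-roton energy ratio, and it equals 1 when there is no roton. Since $\theta/\epsilon$ is nondecreasing and $\theta/\epsilon^2$ is nonincreasing,

$$
r\le\Lambda\le r^2\quad\text{at every temperature},\qquad\Lambda=r\quad\text{at }T=0. \tag{6}
$$

So $\Lambda>1$ if and only if the dispersion has a roton minimum.

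With several axial bands, $1/E=\sum_if_i/\theta(\epsilon_i)$, where the $f_i$ are the fractions of the $f$-sum. If the lowest band always carries at least a fraction $f$, then $f/\theta(\epsilon_0)\le1/E\le1/\theta(\epsilon_0)$. That band therefore has $r^2\ge f\Lambda$.

**Result 1 (dilation inequality).** *For a weight $w$ and $s\ge1$, define*

$$
\Phi(x)=\int_0^xq^3|\tilde w(q)|^2dq,\qquad c_w(s)=\inf_{x:\,\Phi(x)>0}\frac{\Phi(sx)}{\Phi(x)}\;\ge1.
$$

*Then for every trap, window, temperature and cell size,*

$$
V(sL)\ge\frac{c_w(s)}{\Lambda}\,V(L). \tag{7}
$$

*The constant $c_w(s)$ cannot be increased, even for uniform roton-free Bogoliubov gases with general isotropic pair interactions.*

*Proof.* Equations (3) and (4) give $G(k_2)\le\Lambda G(k_1)$ whenever $k_1\le k_2$. The nonincreasing envelope $\bar G(k)=\sup_{k'\ge k}G(k')$ therefore obeys $G\le\bar G\le\Lambda G$.

The function $\bar G=\int_0^\infty\mathbf 1\{\bar G>t\}\,dt$ is a positive superposition of steps $\mathbf 1\{k<p\}$. Inserted in Eq. (2), each step gives $\Phi(pL)/4\pi$, which grows by at least the factor $c_w(s)$ under $L\to sL$. Writing $\bar V$ for Eq. (2) evaluated with $\bar G$, we have

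$$
c_w(s)V(L)\le c_w(s)\bar V(L)\le\bar V(sL)\le\Lambda V(sL).
$$

For optimality, take $T=0$ and, for $\alpha\ge2$,

$$
\epsilon_\alpha(k)=\max\{k^2/2,\ \min(\alpha k,1),\ \min(k^\alpha,\alpha)\}.
$$

This is nondecreasing, phonon-like at small $k$ and free at large $k$. It is the Bogoliubov dispersion for the interaction $n\tilde U=\epsilon_\alpha^2/k^2-k^2/4$. As $\alpha\to\infty$, $G=1/\epsilon_\alpha$ tends to $\mathbf 1\{k<1\}$ for $k\ne1$, while staying below $2/k^2$. By dominated convergence, $V(sL)/V(L)\to\Phi(sL)/\Phi(L)$, and $L$ is arbitrary. ∎

In particular, without a roton the variance itself can never decrease when a cell is enlarged.

The test (7) uses only a ratio, so an unknown detector gain cancels. For $\varphi=1$ it also survives two common imaging defects. Isotropic blur with a nonincreasing transfer function multiplies $G$ by a nonincreasing factor. Independent white noise adds a term proportional to $1/k^2$. Both preserve $G(k_2)\le\Lambda G(k_1)$, so neither can create a false detection.

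## Cylindrical Cells

We first examine the signature of Ref. [8] in a uniform quasi-2D gas polarized along $z$. We measure lengths in units of the axial oscillator length $l_z$, and energies in units of $\hbar\omega_z$. The standard interaction and dispersion [16] can be written as

$$
n\tilde U(k)=B\left\langle\frac{Z^2}{k^2+Z^2}\right\rangle-A,\qquad\epsilon^2=\frac{k^4}{4}+k^2n\tilde U(k). \tag{8}
$$

Here $Z$ is a standard normal variable representing the axial momentum. In terms of the dipolar and scattering lengths,

$$
A=2\sqrt{2\pi}\,nl_z(a_{\rm dd}-a_s),\qquad B=6\sqrt{2\pi}\,nl_za_{\rm dd}>0.
$$

We assume stability, meaning $\mu\equiv B-A>0$ and $\epsilon(k)>0$ for $k>0$. For a cylinder of radius $R=D/2$, Eq. (2) gives

$$
F(D)\equiv\frac{V}{\pi R^2}=2\int_0^\infty\frac{dk}{k}\,J_1^2(kR)\,S(k),\qquad 2\int_0^\infty\frac{dx}{x}\,J_1^2(x)=1. \tag{9}
$$

**Result 2 (the peak does not imply a roton).**

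*(a) If $a_{\rm dd}>a_s$, or if $T\ge\mu$, then $F$ has a global maximum at a finite diameter, with height greater than $\max(1,T/\mu)$.*

*(b) The dispersion is strictly increasing if $a_s\ge a_{\rm dd}$, and also if $a_s=0$ and $\mu\le1.8\,\hbar\omega_z$.*

*Proof.* (a) We have $S(\infty)=1$ and $S(0^+)=T/\mu$. So the continuous function $F$ tends to 1 for small cells and to $T/\mu$ for large cells. It suffices to show that $F$ somewhere exceeds the larger of these limits.

Suppose first that $T<\mu$ and $A>0$. Choose $k_0$ such that $n\tilde U\le-A/2$ for $k\ge k_0$. In that range, convexity gives

$$
S\ge(1+4n\tilde U/k^2)^{-1/2}\ge1-2n\tilde U/k^2\ge1+A/k^2.
$$

Using $S\ge0$ and $J_1^2(x)\le x^2/4$ for $k<k_0$, we obtain

$$
F-1\ge R^2\left[2A\int_{k_0R}^\infty\frac{J_1^2(x)}{x^3}\,dx-\frac{k_0^2}{4}\right].
$$

The integral diverges logarithmically as $R\to0$, so $F>1$ for small cells.

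Now suppose that $T\ge\mu$. Since $\coth x\ge1/x$, we have $S\ge T/(n\tilde U+k^2/4)$. Also, $n\tilde U=\mu-\sqrt{\pi/2}\,Bk+O(k^2)$. Hence there are $C,k_0>0$ with $S-T/\mu\ge Ck$ for $k\le k_0$, and

$$
F-\frac T\mu\ge\frac{2C}{R}\int_0^{k_0R}J_1^2(x)\,dx-\frac{2T}{\mu}\int_{k_0R}^\infty\frac{J_1^2(x)}{x}\,dx.
$$

For large $R$ the first term is asymptotic to $2C\ln R/(\pi R)$, and the second is $O(1/R)$. So $F>T/\mu$ for large cells. This slow approach to the thermodynamic limit is the effect studied in Ref. [10].

(b) With $\xi=k^2$,

$$
\frac{d\epsilon^2}{d\xi}=\frac\xi2-A+B\left\langle\frac{Z^4}{(\xi+Z^2)^2}\right\rangle, \tag{10}
$$

which is positive if $A\le0$. For $A>0$ we use Hölder's inequality:

$$
1=\langle Z^2\rangle^3\le\left\langle\frac{Z^4}{(\xi+Z^2)^2}\right\rangle\langle|Z|(\xi+Z^2)\rangle^2
=\left\langle\frac{Z^4}{(\xi+Z^2)^2}\right\rangle\frac{2(\xi+2)^2}{\pi}.
$$

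The arithmetic-geometric mean inequality then gives

$$
\frac{d\epsilon^2}{d\xi}\ge\frac{\xi+2}{4}+\frac{\xi+2}{4}+\frac{\pi B}{2(\xi+2)^2}-1-A\ge3\left(\frac{\pi B}{32}\right)^{1/3}-1-A.
$$

For $a_s=0$ and $\mu=1.8$ we have $A=0.9$ and $B=2.7$, and the right side exceeds $0.02$. Equation (10) is affine in $n$ and nonnegative at $n=0$, so it is positive at all lower densities too. ∎

A purely dipolar gas with $\mu\le1.8\,\hbar\omega_z$ thus has no roton, yet shows a super-Poissonian peak at every temperature. The peak becomes arbitrarily high as $T/\mu$ increases. The clouds of Ref. [8] do contain rotons, as their computed spectra show, but a peak alone would not establish this.

What does establish a roton is a sufficiently steep fall of $F$. For a cylinder, $\tilde w=2\pi J_1(q)/q$, so $\Phi(x)=4\pi^2xh(x)$ with

$$
h(x)=\frac1x\int_0^xtJ_1^2(t)\,dt=\frac x2\left[J_0^2(x)+J_1^2(x)\right]-J_0(x)J_1(x). \tag{11}
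$$

**Result 3 (optimal cylinder test).** *Let $x_1\approx2.97$ and $x_2\approx4.56$ be the first maximum and first minimum of $h$. For all $D_1\le D_2$,*

$$
\Lambda\ge c\,\frac{D_1F(D_1)}{D_2F(D_2)},\qquad c=\frac{h(x_2)}{h(x_1)}\approx0.765. \tag{12}
$$

*No larger constant is valid.*

*Proof.* We have $V\propto D^2F$ and $c_w(s)=s\inf_xh(sx)/h(x)$. By Result 1 it is enough to show that $\inf_{x'\ge x}h(x')/h(x)=c$.

Put $y=\sqrt x\,J_1(x)$, which solves $y''+Qy=0$ with $Q=1-3/(4x^2)$. Put also $P=y'^2+Qy^2$. Direct substitution gives

$$
h=\tfrac12\left(P-yy'/x\right),\qquad(x^2h')'=2xyy'. \tag{13}
$$

For large $x$ we use Sonin's method. When $Q>0$, we have $P'=Q'y^2\ge0$ and $(P/Q)'=-Q'y'^2/Q^2\le0$. Both $P$ and $P/Q$ tend to $2/\pi$, so $2Q/\pi\le P\le2/\pi$. Together with $|yy'|\le P/(2\sqrt Q)$, this yields

$$
\frac Q\pi\left(1-\frac1{\sqrt{4x^2-3}}\right)\le h\le\frac1\pi\left(1+\frac1{\sqrt{4x^2-3}}\right).
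$$

Hence $0.281<h<0.349$ for all $x\ge5.4$.

For smaller $x$, consider the intervals between the consecutive zeros $0$, $3.83$ and $7.02$ of $y$. On each, $yy'$ changes sign once, from positive to negative. By Eq. (13), $x^2h'=xy^2-xh$ first rises and then falls on each interval. It vanishes at the origin and is negative at the other two zeros. Tabulated Bessel functions [17] give:

| $x$ | 2.9 | 3.0 | 4.5 | 4.6 | 5.4 |
|---|---|---|---|---|---|
| $h$ | 0.36154 | 0.36206 | 0.27724 | 0.27711 | 0.31236 |
| $h'$ | +0.0163 | −0.0057 | −0.0082 | +0.0056 | +0.0614 |

So $h$ increases up to $x_1\in(2.9,3.0)$, decreases until $x_2\in(4.5,4.6)$, and increases again at least as far as $5.4$.

Combining the two ranges, $h(x_1)$ is the global maximum of $h$, and $h(x_2)$ is its minimum on $[x_1,\infty)$. Since $h$ is increasing below $x_1$, the infimum is $h(x_2)/h(x_1)$. Monotonicity of $x^2h'$ on the two bracketing intervals gives $0.762<c<0.766$, and interpolation gives $0.765$. ∎

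The product $DF$ is proportional to the variance per unit perimeter. A fall of 24% or more in this quantity certifies a roton. By Eq. (6), a fall by a factor of two in a uniform quasi-2D gas certifies a maxon-to-roton ratio above $1.23$, whatever the temperature.

Every sufficiently soft roton passes this test. Suppose that $\epsilon^2\simeq\Delta^2+a(k-k_{\rm rot})^2$ near the minimum, and that the rest of the spectrum stays regular as $\Delta\to0$. With $\lambda_{\rm rot}=2\pi/k_{\rm rot}$, take $D_1=\lambda_{\rm rot}/2$. Take $D_2\approx1.22\,\lambda_{\rm rot}$, at the first zero of $J_1(k_{\rm rot}D/2)$. Since $1/\epsilon\le G\le1/\epsilon+2T/\epsilon^2$, the double zero of $J_1^2$ keeps $F(D_2)$ bounded, while $F(D_1)$ diverges. The right side of Eq. (12) therefore diverges, even at $T=0$.

We next turn to a single cell at the trap center, as used in Ref. [8]. Consider a trapped quasi-2D condensate in Bogoliubov theory, with smooth positive density $n(\boldsymbol\rho)$ and peak density $n_p$. The subscript $p$ denotes the uniform gas of density $n_p$, and $v=\inf_k\epsilon_p(k)/k>0$ is its Landau velocity. Define

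$$
\gamma=\sup_{\boldsymbol\rho}\left(-\frac{\nabla^2n}{n}\right),\qquad\eta=\frac{\gamma}{4v^2}.
$$

**Result 4 (local density theory).** *If $\eta<1$, then for every cell and every temperature*

$$
\delta N^2[w]\le\frac{\delta N_p^2[w]}{1-\eta}. \tag{14}
$$

*Consider a sequence of traps with fixed $n_p$, in which $\gamma\to0$ and in which $n\to n_p$ and $\nabla n\to0$ uniformly on bounded sets. Then $\delta N^2[w]\to\delta N_p^2[w]$ for every fixed cell.*

For example, $n=n_pe^{-\rho^2/R_0^2}$ has $\eta=(vR_0)^{-2}$, and it satisfies the hypotheses as $R_0\to\infty$.

*Proof.* We use the density-phase form of Bogoliubov theory. Take real modes, with $\delta n_i=\sqrt n\,(u_i-v_i)$ and $\vartheta_i=(u_i+v_i)/(2\sqrt n)$. The Bogoliubov equations and normalization become

$$
K\delta n_i=\epsilon_i\vartheta_i,\qquad-\nabla\cdot(n\nabla\vartheta_i)=\epsilon_i\delta n_i,\qquad\int\vartheta_i\,\delta n_j=\tfrac12\delta_{ij}.
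$$

Here $K$ is the operator with quadratic form

$$
K[\delta n]=\iint\delta n\,U\,\delta n+\frac14\int n\,|\nabla(\delta n/n)|^2.
$$

Write $w_i=\int w\,\delta n_i$. The variance is $\sum_iw_i^2\coth(\beta\epsilon_i/2)$ [8]. Expanding the hyperbolic cotangent over the frequencies $\omega\in2\pi T\mathbb Z$ gives

$$
\delta N^2[w]=T\sum_\omega\chi(\omega),\qquad\chi(\omega)=\sum_i\frac{2\epsilon_iw_i^2}{\epsilon_i^2+\omega^2}.
$$

At $T=0$, $T\sum_\omega$ is replaced by $\int d\omega/2\pi$. The response has the variational form

$$
\chi(\omega)=\sup_{\mathbf j}\left\{2\int w\,\delta n-K[\delta n]-\omega^2\int\frac{|\mathbf j|^2}{n}\right\},\qquad\delta n=-\nabla\cdot\mathbf j. \tag{15}
$$

To see this, put $\delta n=\sum_ic_i\delta n_i$, so that $K[\delta n]=\sum_ic_i^2\epsilon_i/2$. The least value of $\int|\mathbf j|^2/n$ is $\sum_ic_i^2/(2\epsilon_i)$, attained at $\mathbf j=n\nabla\sum_ic_i\vartheta_i/\epsilon_i$. Maximizing over each $c_i$ gives $\chi(\omega)$.

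Now $n\le n_p$ and an integration by parts give

$$
n_p\int n\left|\nabla\frac{\delta n}{n}\right|^2\ge\int n^2\left|\nabla\frac{\delta n}{n}\right|^2
=\int\left(|\nabla\delta n|^2+\frac{\nabla^2n}{n}\,\delta n^2\right)\ge\int\left(|\nabla\delta n|^2-\gamma\,\delta n^2\right).
$$

Thus $K\ge K_p-\gamma/(4n_p)$. In Fourier space $K_p=\epsilon_p^2/(n_pk^2)\ge v^2/n_p$, so $K\ge(1-\eta)K_p$. Since also $1/n\ge1/n_p$, Eq. (15) gives $\chi\le\chi_p/(1-\eta)$. Summing over $\omega$ proves Eq. (14).

For the limit, fix a smooth, compactly supported $\mathbf j$. The expression in braces in Eq. (15) converges to its uniform value. Such trial currents suffice to reach $\chi_p$. Indeed, $\tilde U$ is bounded, they are dense in the norm $\|\mathbf j\|_2+\|\nabla\cdot\mathbf j\|_{H^1}$, and their divergences are dense in $H^1$, which covers $\omega=0$. Hence $\liminf\chi(\omega)\ge\chi_p(\omega)$ for each $\omega$. Fatou's lemma gives $\liminf\delta N^2\ge\delta N_p^2$, and Eq. (14) gives the matching upper limit. ∎

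In this limit, Eq. (12) applies to a fixed central cylinder, with the contrast of the gas at peak density. The roton-free peaks of Result 2 likewise persist in sufficiently wide traps.

Equation (15) also holds in three dimensions, and gives a check on the role of excited axial bands. Consider a slab with density $n(z)$ and a probe $w=e^{ikx}$. Write $\mathbf j=e^{ikx}(ia,0,kb)$ with functions $a(z)$ and $b(z)$. Then $\delta n=k\sigma e^{ikx}$ with $\sigma=a-b'$. Rescaling $a$ and $b$ by $k$ gives, per unit area,

$$
\frac{\chi(\omega)}{k^2}=\sup_{a,b}\left\{2\int\sigma\,dz-k^2K_k[\sigma]-\omega^2\int\frac{a^2+k^2b^2}{n}\,dz\right\},
$$

$$
K_k[\sigma]=\int\frac{dk_z}{2\pi}\left(g-g_{\rm dd}+\frac{3g_{\rm dd}k_z^2}{k^2+k_z^2}\right)|\tilde\sigma|^2+\frac14\int dz\left[\frac{k^2\sigma^2}{n}+n\big((\sigma/n)'\big)^2\right],
$$

where $g=4\pi a_s$ and $g_{\rm dd}=4\pi a_{\rm dd}$. If $a_s\ge a_{\rm dd}$, every subtracted term is nondecreasing in $k$. Then $G\propto\sum_\omega\chi/k^2$ is nonincreasing, so $\Lambda=1$. A contact-dominated slab therefore never triggers the test, at any density or temperature, with all axial bands included.

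## Washer-Shaped Cells

A cylinder averages over a broad range of wave numbers, so Eq. (12) can miss a shallow roton. To close this gap we weight the washers of Refs. [8,9] radially:

$$
w_\ell(\rho)=\mathcal L_\ell(\rho^2/2)\,e^{-\rho^2/2},\qquad\tilde w_\ell(q)\propto q^{2\ell}e^{-q^2/2}, \tag{16}
$$

where $\mathcal L_\ell$ is the Laguerre polynomial. This cell is a central spot surrounded by $\ell$ washers of alternating sign. It is formed by weighting the pixels of an ordinary image. Let $V_\ell(L)$ be its variance, and define the largest observed drop

$$
\Lambda_\ell=\sup_{L_1\le L_2}\frac{V_\ell(L_1)}{V_\ell(L_2)}.
$$

**Result 5 (complete test).** *For $\varphi=1$, in a uniform gas or in any trap,*

$$
1\le\Lambda_0\le\Lambda_1\le\Lambda_2\le\cdots\le\Lambda,\qquad\lim_{\ell\to\infty}\Lambda_\ell=\Lambda. \tag{17}
$$

*In particular, a uniform quasi-2D Bogoliubov gas has a roton minimum if and only if the variance in one of the cells (16) decreases under some dilation.*

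*Proof.* Result 1 gives $\Lambda_\ell\le\Lambda$. Substituting $X=q^2$ in Eq. (2), we find

$$
V_\ell(L)=C_\ell\left\langle G\big(\sqrt{X_M}/L\big)\right\rangle,\qquad M=2\ell+2, \tag{18}
$$

where $X_M$ has the gamma density $X^{M-1}e^{-X}/(M-1)!$ and $C_\ell$ is a constant.

In distribution, $X_M=YX_{M+2}$, where $Y$ is an independent ${\rm Beta}(M,2)$ variable. Hence $V_\ell(L)\propto\langle V_{\ell+1}(L/\sqrt Y)\rangle$. Averaging the inequality

$$
V_{\ell+1}(L_1/\sqrt Y)\le\Lambda_{\ell+1}V_{\ell+1}(L_2/\sqrt Y)
$$

over $Y$ shows that $\Lambda_\ell\le\Lambda_{\ell+1}$.

Finally, set $L=\sqrt M/k$. As $\ell\to\infty$, $X_M/M\to1$ in probability. The function $G$ is continuous and bounded by a multiple of $1/k^2$, and $\langle(M/X_M)^2\rangle\le8/3$ for $M\ge4$. The integrand in Eq. (18) is therefore uniformly integrable, and $V_\ell/C_\ell\to G(k)$.

For $k_1<k_2$, choose $L_1=\sqrt M/k_2$ and $L_2=\sqrt M/k_1$. Since $\kappa=0$,

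$$
\frac{V_\ell(L_1)}{V_\ell(L_2)}\to\frac{G(k_2)}{G(k_1)}=\frac{E(k_1)}{E(k_2)}.
$$

Taking the supremum proves Eq. (17), and the last statement follows from Eq. (6). ∎

The limiting step is a version of the Post–Widder inversion of the Laplace transform [18]. In a uniform quasi-2D gas, each measured drop is a lower bound on $r^2$. At $T=0$ the optimal drops converge to $r$ itself.

## Conclusions

We have shown that a super-Poissonian peak can occur without a roton, and that the decisive information lies in how steeply the fluctuations fall as the cell grows. For cylinders the optimal threshold is Eq. (12). Weighted washers give a necessary and sufficient test. Neither requires thermometry, an atom-number calibration or the interaction parameters.

Results 1, 3 and 5 are exact many-body statements about the mean frequency $E(k)$. Identifying $\Lambda$ with a feature of a single dispersion curve uses Bogoliubov theory, as do Results 2 and 4. The hypotheses of Result 4 concern the mean density profile, and we have not proved them for the Gross-Pitaevskii solution in a harmonic trap. The completeness in Result 5 assumes that imaging blur and noise are negligible or have been removed. The tests can be applied to *in situ* images of the kind already recorded in Refs. [5,6].
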